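\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\COE}{\mathrm{COE}}
\newcommand{\CUE}{\mathrm{CUE}}
\newcommand{\CSE}{\mathrm{CSE}}
\newcommand{\PE}{\mathrm{PE}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\eqd}{\overset{\rm d}{=}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\alt}{alt}

\title{The Powers of the COE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Rains, the eigenvalues of a power of a Haar unitary matrix split
into independent spectra of smaller Haar unitary matrices. We settle the
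corresponding question for the circular orthogonal ensemble (COE), for every
order $N$ and every exponent $p$. The eigenvalues split into at most two smaller
COE spectra and further blocks, all independent, each of which consists of the
spectra of a Haar unitary matrix and of an explicit random rank-one perturbation
of it. In particular, the square of a COE matrix of odd order has the spectrum of
two independent COE matrices, and for $p\geq N$ the eigenvalues fall into
independent pairs. We give two applications: first, all moments of the spectral
form factor are those of an exponential law up to a relative error $O(1/N)$,
uniformly in time; second, $\det(I-U^p)$ is a product of independent random
variables. An example shows that the powers of the circular symplectic ensemble
need not split at all.
\end{abstract}

\section{Introduction}\label{sec:intro}

Our subject is the joint distribution of the eigenvalues of $U^p$, where $p$ is a
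positive integer and $U$ is drawn from the circular orthogonal ensemble (COE) of
order $N$. That is,
\[
U=W^{\mathsf T}W,
\]
where $W$ is drawn from the circular unitary ensemble (CUE), the group $U(N)$ with
its Haar measure. The eigenangles of the COE, of the CUE and of the circular
symplectic ensemble (CSE) have densities proportional to $\Delta(\theta)^\beta$,
with $\beta=1,2,4$ and
\[
\Delta(\theta_1,\dots,\theta_N)=\prod_{j<k}|e^{i\theta_j}-e^{i\theta_k}|.
\]
We write $\COE_N$, $\CUE_N$, $\CSE_N$ for these random configurations of $N$
points on the circle, and $X^p$ for the image of a configuration $X$ under
$z\mapsto z^p$. Ensembles of order zero are empty.

For $\beta=2$ the effect of the power map was found by Rains. The points of
$\CUE_N^p$ are exactly independent once $p\geq N$ \cite{Rains97}, and in general
\cite[Thm.~1.3]{Rains03}
\begin{equation}\label{eq:rains}
\CUE_N^p\eqd\bigcup_{j=0}^{p-1}\CUE_{\lceil (N-j)/p\rceil},
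\end{equation}
with independent ensembles on the right. This identity underlies quantitative
results on spectral measures and traces of powers \cite{MM,CJL}. Rains also
treated general compact Lie groups, and Dubach \cite{Dubach} extended
\eqref{eq:rains} to the radially symmetric planar ensembles with $\beta=2$. For
planar ensembles with other even $\beta$, Dubach obtained a conditional form of
independence for high powers and left the intermediate powers open.

All of these arguments use that $\Delta^\beta$ is a polynomial in the eigenvalues
and their conjugates. For $\beta=1$ it is not, and correlations persist at every
finite $p$. We know of no counterpart of \eqref{eq:rains} for the COE in the
literature, whether proved or conjectured.

The \emph{first} group of our results supplies that counterpart. It requires one
further family of ensembles. For $n\geq1$ and $|\alpha|<\frac12$, the
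\emph{paired ensemble} $\PE_n(\alpha)$ is the configuration of $2n$ points whose
angles $0\leq\varphi_1<\dots<\varphi_{2n}<2\pi$ have a density proportional to
\begin{equation}\label{eq:PE}
\Delta(\varphi_1,\varphi_3,\dots,\varphi_{2n-1})\,
\Delta(\varphi_2,\varphi_4,\dots,\varphi_{2n})\,\cos\big(\alpha(S-\pi)\big),
\qquad S=\sum_{j=1}^n(\varphi_{2j}-\varphi_{2j-1}).
\end{equation}
The cosine is positive because $0<S<2\pi$. We also put
\[
K_n=\Big\{-\frac{n-1}{2},\,-\frac{n-3}{2},\,\dots,\,\frac{n-1}{2}\Big\},
\qquad K_n^+=K_n\cap(0,\infty),\qquad K_0=\emptyset .
\]

\begin{theorem}\label{thm:main}
Let $N=qp+r$ with $0\leq r<p$, and let $\mu,\mu'\in\{0,1\}$ be the parities of $r$
and of $p-r$. Then
\begin{equation}\label{eq:main}
\COE_N^p\;\eqd\;
\bigcup_{k\in K_r^+}\PE_{q+1}\Big(\frac kp\Big)\;\cup
\bigcup_{k\in K_{p-r}^+}\PE_{q}\Big(\frac kp\Big)\;\cup\;
\COE_{\mu(q+1)}\;\cup\;\COE_{\mu' q},
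\end{equation}
where all the ensembles on the right are independent.
\end{theorem}

\noindent
The proof (Sections~\ref{sec:functionals} and~\ref{sec:folding}) factors the
Pfaffian that represents the generating functional of the COE. The essential
point is that each factor is again the generating functional of a
\emph{probability} measure. For $p=2$ the theorem reads
\begin{equation}\label{eq:square}
\COE_{2n+1}^2\eqd\COE_n\cup\,\COE_{n+1},\qquad
\COE_{2n}^2\eqd\PE_n(\tfrac14).
\end{equation}
For high powers, the independent points of the CUE are replaced by independent
pairs.

\begin{corollary}\label{cor:high}
For $p\geq N$, the configuration $\COE_N^p$ is distributed as the points
\[
e^{i\psi_k},\quad e^{i(\psi_k+S_k)}\qquad(k\in K_N^+),
\]
together with one more point $e^{i\psi_0}$ if $N$ is odd. Here the $\psi_k$ are
uniform on $(0,2\pi)$, the density of $S_k$ on $(0,2\pi)$ is proportional to
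$\cos(k(S-\pi)/p)$, and all these variables are independent.
\end{corollary}

The \emph{second} group of results concerns the paired ensembles themselves. They
have a simple random matrix model (Section~\ref{sec:model}).

\begin{theorem}\label{thm:model}
Let $V$ be Haar distributed on $U(n)$, and let $S\in(0,2\pi)$ be independent of
$V$, with a density proportional to
\begin{equation}\label{eq:S}
\sin^{n-1}(S/2)\,\cos\big(\alpha(S-\pi)\big).
\end{equation}
Put $D_S=\diag(e^{iS},1,\dots,1)$. Then the eigenvalues of $V$ and of $VD_S$
together are distributed as $\PE_n(\alpha)$. Moreover, if $\alt$ keeps every
second point, with a fair coin deciding between the two ways of doing so, then
$\alt\PE_n(\alpha)\eqd\CUE_n$.
\end{theorem}

\noindent
The case $\alpha=0$ is classical. To prove Dyson's conjecture \cite{Dyson} that
$\alt(\COE_n\cup\COE_n)\eqd\CUE_n$, Gunson \cite{Gunson} showed that the union of
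two independent copies of $\COE_n$ has the density \eqref{eq:PE} with $\alpha=0$:
\begin{equation}\label{eq:gunson}
\COE_n\cup\,\COE_n\eqd\PE_n(0).
\end{equation}
From \eqref{eq:square} we get a companion of Dyson's relation that involves a
single matrix,
\[
\alt\big(\COE_{2n}^2\big)\eqd\CUE_n .
\]
In Section~\ref{sec:further} we show that a power of a paired ensemble splits into
paired ensembles again. We also show there that $\CSE_4^4$ is not a union of
independent parts, so that a general splitting theorem holds for exactly two of
Dyson's three circular ensembles.

The \emph{third} group consists of applications. The quantity $|\tr U^p|^2$ is the
spectral form factor at time $p$, and it is expected to be asymptotically
exponentially distributed at all times; see \cite{HSW,Altland}. Haake, Sommers and
Weber \cite{HSW} confirmed the predicted relation between its mean and its
variance. The moment bounds of Jiang and Matsumoto \cite{JM} cover all moments, but
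are effective only for $p=o(N)$. In Section~\ref{sec:traces} we treat all moments
and all times at once.

\begin{theorem}\label{thm:sff}
Let $U$ be drawn from the COE of order $N$ and put $\sigma^2=\E|\tr U^p|^2$. For
every $k\geq1$ there is a constant $C_k$ such that
\[
\left|\frac{\E|\tr U^p|^{2k}}{k!\,\sigma^{2k}}-1\right|\leq\frac{C_k}{N}
\qquad(N,p\geq1).
\]
Consequently, as $N\to\infty$,
\[
\sup_{p\geq1}\,\sup_{x\geq0}\,
\big|\operatorname{P}(|\tr U^p|^2>\sigma^2x)-e^{-x}\big|\to0 .
\]
\end{theorem}

\noindent
In Section~\ref{sec:det} we write $\det(I-U^p)$ as a product of independent random
variables and deduce a central limit theorem that holds for arbitrary $p=p_N$.

\paragraph{Notation.}
Throughout, $N=qp+r$ with $0\leq r<p$, and $m=\min(p,N)$. Congruence modulo $p$
divides $K_N$ into $m$ non-empty \emph{classes}. The class with least element
$j-(N-1)/2$ has $q+1$ elements and midpoint $j-(r-1)/2$ if $0\leq j<r$. It has $q$
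elements and midpoint $(j-r)-(p-r-1)/2$ if $r\leq j<p$. Hence the classes are the
non-empty ones among the sets
\begin{equation}\label{eq:classes}
C=p\,(\alpha+K_n),\qquad
(n,p\alpha)\in\big(\{q+1\}\times K_r\big)\cup\big(\{q\}\times K_{p-r}\big).
\end{equation}
In every case $|\alpha|\leq(p-1)/(2p)<\frac12$. The reflection $C\mapsto-C$ changes
the sign of $\alpha$, and the blocks in \eqref{eq:main} correspond to its orbits.

\section{Generating Functionals}\label{sec:functionals}

For a random configuration $X$ of $n$ points with angles $\theta_j$, and a
trigonometric polynomial $w(\theta)=\sum_l w_le^{il\theta}$, let
\[
Z[X](w)=\E\prod_{j=1}^n w(\theta_j).
\]
This is a homogeneous polynomial of degree $n$ in the $w_l$. Up to multinomial
factors, its coefficients are the Fourier coefficients of the symmetrized law of
$(\theta_1,\dots,\theta_n)$. So $Z[X]$ determines that law, even among symmetric
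signed measures. The functional of an independent union is the product of the
functionals, and
\[
Z[X^p](w)=Z[X]\big(w(p\,\cdot)\big).
\]
We write $F\doteq G$ if two functionals agree up to a non-zero factor that does not
depend on $w$. Since $Z[X](1)=1$, the relation $Z[X]\doteq Z[Y]$ already implies
$X\eqd Y$. Unless indicated otherwise, all integrals are over $[0,2\pi)$.

For $0\leq\theta_1<\dots<\theta_n<2\pi$, Vandermonde's formula takes the form
\begin{equation}\label{eq:vandermonde}
\det\big(e^{ik\theta_j}\big)_{1\leq j\leq n,\;k\in K_n}
=i^{n(n-1)/2}\,\Delta(\theta).
\end{equation}
De Bruijn's integration formula \cite{deBruijn} therefore gives the standard
representation
\begin{equation}\label{eq:debruijn}
Z[\COE_n](w)\doteq\Pf A\quad(n\text{ even}),\qquad
Z[\COE_n](w)\doteq\Pf\begin{pmatrix}A&v\\-v^{\mathsf T}&0\end{pmatrix}
\quad(n\text{ odd}),
\end{equation}
where, for $k,l\in K_n$,
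\[
A_{kl}=\iint\sign(y-x)\,e^{i(kx+ly)}\,w(x)w(y)\,dx\,dy,\qquad
v_k=\int e^{ikx}w(x)\,dx .
\]

The paired ensembles have a similar representation, in which a determinant
replaces the Pfaffian and the sign function is replaced by
\[
s_\omega(x,y)=\begin{cases}1&\text{if }x<y,\\ \omega&\text{if }x>y.\end{cases}
\]

\begin{lemma}\label{lem:PE}
Let $0<|\alpha|<\frac12$, and let $\omega=(-1)^{n-1}e^{-2\pi i\alpha}$ be the common
value of $e^{-2\pi ia}$ for $a\in\alpha+K_n$. Then
\begin{equation}\label{eq:PEdet}
Z[\PE_n(\alpha)](w)\doteq
\det\left(\iint s_\omega(x,y)\,e^{i(ax-by)}\,w(x)w(y)\,dx\,dy\right)_{a,b\in\alpha+K_n}.
\end{equation}
\end{lemma}

\begin{proof}
We apply Andr\'eief's identity once in $x$ and once in $y$, and then use
\eqref{eq:vandermonde}. The determinant becomes the integral of
\[
\Delta(x)\,\Delta(y)\,e^{i\alpha\sum_j(x_j-y_j)}\,
\det\big(s_\omega(x_j,y_k)\big)_{j,k=1}^n\,\prod_{j=1}^nw(x_j)w(y_j)
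\]
over $0\leq x_1<\dots<x_n<2\pi$ and $0\leq y_1<\dots<y_n<2\pi$.

Let $\varphi_1<\dots<\varphi_{2n}$ be the merged list of the $x_j$ and $y_j$, and
define $S$ as in \eqref{eq:PE}. If two of the $x_j$ are neighbours in this list,
the matrix $(s_\omega(x_j,y_k))$ has two equal rows. If two of the $y_j$ are, it has
two equal columns. Only the two alternating arrangements remain. For each of them
we subtract row $j+1$ from row $j$, successively for $j=1,\dots,n-1$.

If $x_1<y_1<\dots<x_n<y_n$, row $j$ becomes $1-\omega$ times the $j$-th unit vector,
and the last row is $(\omega,\dots,\omega,1)$. The determinant is
$(1-\omega)^{n-1}$, and $\sum_j(x_j-y_j)=-S$.

If $y_1<x_1<\dots<y_n<x_n$, row $j$ becomes $1-\omega$ times the $(j+1)$-th unit
vector, and the last row is $(\omega,\dots,\omega)$. The determinant is
\[
(-1)^{n-1}\omega\,(1-\omega)^{n-1}=e^{-2\pi i\alpha}(1-\omega)^{n-1},
\]
and $\sum_j(x_j-y_j)=S$.

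The product $\Delta(x)\Delta(y)$ is the same in both cases. Its total coefficient is
\[
(1-\omega)^{n-1}\big(e^{-i\alpha S}+e^{i\alpha(S-2\pi)}\big)
=2e^{-i\pi\alpha}(1-\omega)^{n-1}\cos\big(\alpha(S-\pi)\big).
\]
Since $\omega\neq1$, we have obtained a non-zero multiple of the density
\eqref{eq:PE}.
\end{proof}

\section{Factorization of the Pfaffian}\label{sec:folding}

In this section $A$ and $v$ denote the matrix and the vector of
\eqref{eq:debruijn} for the order $N$ and the weight $w(p\,\cdot)$. We put
\[
\zeta_k=e^{2\pi ik/p},\qquad
\tau_k=\frac{1+\zeta_k}{1-\zeta_k}\quad(\zeta_k\neq1),\qquad
\tau_k=0\quad(\zeta_k=1).
\]
Both quantities are constant on each class, and $\zeta_k^p=(-1)^{N-1}$ for
$k\in K_N$.

\begin{lemma}\label{lem:fold}
The value of the Pfaffian in \eqref{eq:debruijn} does not change if $A$ is replaced
by the matrix $A'$ with $A'_{kl}=0$ for $k+l\not\equiv0\pmod p$ and
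\begin{equation}\label{eq:Aprime}
A'_{kl}=\frac1p\iint\big(\sign(y-x)-\tau_k\big)\,e^{i(kx+ly)/p}\,w(x)w(y)\,dx\,dy
\qquad(k+l\equiv0\bmod p).
\end{equation}
If $N$ is odd, then $v_k=\int e^{ikx/p}w(x)\,dx$ for $k\equiv0\pmod p$, and $v_k=0$
otherwise.
\end{lemma}

\begin{proof}
Write the two variables of integration in $A_{kl}$ as $(x+2\pi u)/p$ and
$(y+2\pi u')/p$, with $x,y\in[0,2\pi)$ and $u,u'\in\{0,\dots,p-1\}$. Their order is
that of $u$ and $u'$ if $u\neq u'$, and that of $x$ and $y$ if $u=u'$. Hence
\[
A_{kl}=\frac1{p^2}\iint
\Big(G_{kl}+\sign(y-x)\sum_{u}(\zeta_k\zeta_l)^u\Big)\,
e^{i(kx+ly)/p}\,w(x)w(y)\,dx\,dy,
\]
where
\[
G_{kl}=\sum_{u,u'}\sign(u'-u)\,\zeta_k^u\zeta_l^{u'}=-G_{lk}.
\]
Since $(\zeta_k\zeta_l)^p=1$, the sum $\sum_u(\zeta_k\zeta_l)^u$ equals $p$ if
$\zeta_k\zeta_l=1$ and vanishes otherwise. For $\zeta_k\neq1$, summing two
geometric series gives
\[
\sum_u\sign(u'-u)\,\zeta_k^u=\frac{1+\zeta_k^p-(1+\zeta_k)\zeta_k^{u'}}{1-\zeta_k},
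\]
and therefore
\begin{equation}\label{eq:G}
G_{kl}=\frac{1+\zeta_k^p}{1-\zeta_k}\sum_{u'}\zeta_l^{u'}
-\tau_k\sum_{u'}(\zeta_k\zeta_l)^{u'}\qquad(\zeta_k\neq1).
\end{equation}

If $N$ is even, then $\zeta_k^p=-1$ for all $k$. The first term of \eqref{eq:G} is
absent, and $A=A'$.

If $N$ is odd, then $\zeta_k^p=1$, so $\sum_u\zeta_k^u$ equals $p$ for $\zeta_k=1$
and vanishes otherwise. The same substitution thus yields the stated form of $v$.
The first term of \eqref{eq:G} occurs only for $\zeta_l=1$, and then equals
$2p/(1-\zeta_k)$. The case $\zeta_k=1\neq\zeta_l$ follows by antisymmetry, and
$G_{kl}=0$ for $\zeta_k=\zeta_l=1$. Altogether,
\[
A=A'+cv^{\mathsf T}-vc^{\mathsf T},\qquad
c_k=\frac{2}{p(1-\zeta_k)}\int e^{ikx/p}w(x)\,dx\quad(\zeta_k\neq1),
\]
with $c_k=0$ for $\zeta_k=1$. The extra terms are removed by a congruence of
determinant one:
\[
\begin{pmatrix}I&c\\0&1\end{pmatrix}
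\begin{pmatrix}A&v\\-v^{\mathsf T}&0\end{pmatrix}
\begin{pmatrix}I&0\\c^{\mathsf T}&1\end{pmatrix}
=\begin{pmatrix}A'&v\\-v^{\mathsf T}&0\end{pmatrix}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The matrix $A'$ couples a class $C$ only to the class $-C$. For odd $N$, the border
is coupled only to the class that contains $0$. Up to a sign that does not depend
on $w$, the Pfaffian is therefore a product over the orbits $\{C,-C\}$. We identify
the factor that belongs to $C=p(\alpha+K_n)$.

Suppose that $\alpha=0$, so that $C=-C$. On $C$ we have $\zeta_k=(-1)^{n-1}$ and
$\tau_k=0$, and $C$ contains $0$ exactly if $n$ is odd. By Lemma~\ref{lem:fold},
the block of $A'$ is $1/p$ times the matrix of \eqref{eq:debruijn} for the order
$n$ and the weight $w$. For odd $n$ it also carries the corresponding border. So
the factor is $\doteq Z[\COE_n](w)$.

Suppose that $\alpha\neq0$. Exchanging $C$ and $-C$ if necessary, we may assume
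$0<\alpha<\frac12$. The factor is
\[
\pm\Pf\begin{pmatrix}0&B\\-B^{\mathsf T}&0\end{pmatrix}=\pm\det B,
\qquad B=(A'_{k,-l})_{k,l\in C}.
\]
On $C$ we have $\zeta_k=1/\omega$, with $\omega$ as in Lemma~\ref{lem:PE}, and thus
\[
\sign(y-x)-\tau_k=\sign(y-x)+\frac{1+\omega}{1-\omega}
=\frac{2}{1-\omega}\,s_\omega(x,y).
\]
With $a=k/p$ and $b=l/p$, this shows that $B$ is a non-zero multiple of the matrix
in \eqref{eq:PEdet}. So the factor is $\doteq Z[\PE_n(\alpha)](w)$.

By the list \eqref{eq:classes} of the classes, the product of all factors is, up to
a non-zero constant, the functional of the right-hand side of \eqref{eq:main}.
\end{proof}

If $p\geq N$, every class is a single point $\{k\}$, with $n=1$ and $\alpha=k/p$.
This proves Corollary~\ref{cor:high}.

\begin{remark}
For even $N$ and the weights $w(\theta)=e^{-it\cos\theta}$, the vanishing of
$A_{kl}$ for $k+l\not\equiv0\pmod p$ is visible in \cite[Eq.~(17)]{HSW}, where the
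Pfaffian is expanded to fourth order in $t$. The analogous pattern for determinants
is the basis of Dubach's proof of \eqref{eq:rains}. Such a pattern alone does not
imply a splitting; see Theorem~\ref{thm:CSE}.
\end{remark}

\section{A Random Matrix Model for the Paired Ensembles}\label{sec:model}

The two alternating halves of a paired ensemble interlace on the circle. We remove
this constraint by passing to the spectral weights of a rank-one perturbation. For
unitary matrices this change of variables is due to Forrester and Rains
\cite[Sect.~4]{FR}. We include a proof of the form that we need, computing the
Jacobian from a Cauchy determinant as Bornemann and La\,Croix
\cite[Sect.~3]{BL} do for the interlacing singular values of the GOE.

\begin{lemma}\label{lem:jacobian}
Fix $x_1<\dots<x_n<x_{n+1}=x_1+2\pi$. Let $S\in(0,2\pi)$, and let
$\rho_1,\dots,\rho_n$ be positive with sum one. Then the equation
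\begin{equation}\label{eq:secular}
\sum_{j=1}^n\rho_j\cot\frac{\theta-x_j}{2}=\cot\frac S2
\end{equation}
has exactly one solution $y_j$ in each interval $(x_j,x_{j+1})$. The map
$(\rho,S)\mapsto y$ is a diffeomorphism onto the product of these intervals. It
satisfies $S=\sum_j(y_j-x_j)$ and
\begin{equation}\label{eq:jacobian}
\left|\det\frac{\partial(\rho_1,\dots,\rho_{n-1},S)}{\partial(y_1,\dots,y_n)}\right|
=\frac{1}{(2\sin(S/2))^{n-1}}\cdot\frac{\Delta(y)}{\Delta(x)}.
\end{equation}
\end{lemma}

\begin{proof}
On each of the intervals, the left-hand side of \eqref{eq:secular} has a negative
derivative and runs from $+\infty$ to $-\infty$. So $y$ is well defined and depends
smoothly on $(\rho,S)$.

Conversely, let $y_j\in(x_j,x_{j+1})$ be given, and put
$S=\sum_j(y_j-x_j)\in(0,2\pi)$. The function
\[
F(\theta)=\prod_{j=1}^n\frac{\sin((\theta-y_j)/2)}{\sin((\theta-x_j)/2)}
\]
is rational in $e^{i\theta}$, has simple poles at the $x_j$, and tends to
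$e^{\pm iS/2}$ as $\theta\to\pm i\infty$. Its partial fraction expansion is
therefore
\[
F(\theta)=\cos\frac S2-\sum_{j=1}^nh_j\cot\frac{\theta-x_j}{2},\qquad
\sum_{j=1}^nh_j=\sin\frac S2,
\]
where
\begin{equation}\label{eq:h}
h_j=\sin\frac{y_j-x_j}{2}\,
\prod_{l\neq j}\frac{\sin((x_j-y_l)/2)}{\sin((x_j-x_l)/2)}.
\end{equation}
By interlacing, every factor in \eqref{eq:h} is positive. Hence
$\rho_j=h_j/\sin(S/2)$ and $S$ form a preimage of $y$ that depends smoothly on $y$.

If $(\rho',S')$ is any preimage, then
$\cos(S'/2)-\sin(S'/2)\sum_j\rho'_j\cot((\theta-x_j)/2)$ has the same zeros and
poles as $F$, and so is a real multiple of $F$. Letting $\theta\to i\infty$ shows
that $e^{iS'/2}$ is the same real multiple of $e^{iS/2}$. This forces $S'=S$ and
then $\rho'=\rho$.

It remains to compute the Jacobian. Put $z_j=e^{ix_j}$ and $\xi_k=e^{iy_k}$. From
\eqref{eq:h} we get
\[
\frac{\partial h_j}{\partial y_k}=\frac{h_j}{2}\cot\frac{y_k-x_j}{2}
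=\frac{h_j}{2i}\cdot\frac{z_j+\xi_k}{z_j-\xi_k},\qquad
\prod_jh_j=\frac{\prod_{j,k}|z_j-\xi_k|}{2^n\Delta(x)^2}.
\]
The matrices with entries $z_j/(z_j-\xi_k)$ and $\xi_k/(z_j-\xi_k)$ differ by a
matrix of rank one. The determinant of their mean is thus the mean of their
determinants, which gives
\[
\det\Big(\frac{z_j+\xi_k}{z_j-\xi_k}\Big)
=2^{n-1}\Big(\prod_jz_j+\prod_k\xi_k\Big)\det\Big(\frac1{z_j-\xi_k}\Big).
\]
The middle factor has modulus $2|\cos(S/2)|$, and Cauchy's determinant has modulus
$\Delta(x)\Delta(y)/\prod_{j,k}|z_j-\xi_k|$. Consequently,
\[
\Big|\det\frac{\partial h}{\partial y}\Big|
=2^{-n}\Big|\cos\frac S2\Big|\,\frac{\Delta(y)}{\Delta(x)}.
\]
On the other hand, $h=\rho\sin(S/2)$ gives
\[
\Big|\det\frac{\partial h}{\partial(\rho_1,\dots,\rho_{n-1},S)}\Big|
=\frac12\Big|\cos\frac S2\Big|\sin^{n-1}\frac S2 .
\]
Taking the quotient proves \eqref{eq:jacobian} for $S\neq\pi$. The remaining case
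follows by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Let $x_1<\dots<x_n$ be the eigenangles of $V$, and let $\rho_j$ be the squared
modulus of the first entry of the $j$-th normalized eigenvector. The density of $x$
is proportional to $\Delta(x)^2$. By invariance under conjugation, $\rho$ is uniform
on the simplex and independent of $x$. Since $VD_S-V$ has rank one,
\[
\frac{\det(e^{i\theta}-VD_S)}{\det(e^{i\theta}-V)}
=1+(1-e^{iS})\sum_j\frac{\rho_j\,e^{ix_j}}{e^{i\theta}-e^{ix_j}}
=e^{iS/2}\Big(\cos\frac S2-\sin\frac S2\sum_j\rho_j\cot\frac{\theta-x_j}{2}\Big).
\]
So the eigenangles $y_j$ of $VD_S$ are the solutions of \eqref{eq:secular}. The
power of the sine in \eqref{eq:S} cancels the one in \eqref{eq:jacobian}, and the
joint density of $(x,y)$ is proportional to
\[
\Delta(x)\,\Delta(y)\cos\big(\alpha(S-\pi)\big),\qquad S=\sum_j(y_j-x_j),
\]
on the set of pairs that interlace on the circle.

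A configuration of $2n$ distinct points can be divided into such a pair $(x,y)$ in
exactly two ways. The two values of $S$ add up to $2\pi$, so both ways have the same
weight. Hence the union has the density \eqref{eq:PE}. Given the union, the spectrum
of $V$ is either of its alternating halves with probability one half.
\end{proof}

\section{Traces and the Spectral Form Factor}\label{sec:traces}

By Theorem~\ref{thm:main}, $\tr U^p$ is distributed as a sum of independent terms,
one for each block. By Theorem~\ref{thm:model}, the term that belongs to
$\PE_n(\alpha)$ is
\[
T_{n,\alpha}=\tr\big(V(I+D_S)\big).
\]
Its law is invariant under rotations. The next lemma compares it with a complex
Gaussian variable of variance $4$, whose absolute moment of order $2k$ is $4^kk!$.

\begin{lemma}\label{lem:trace}
Uniformly in $n\geq1$ and $|\alpha|<\frac12$,
\begin{equation}\label{eq:Tmoments}
\E|T_{n,\alpha}|^{2k}=4^kk!+O_k(1/n).
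\end{equation}
Moreover,
\begin{equation}\label{eq:Tvar}
\E|T_{n,\alpha}|^2=4-\frac{2}{n+1+2\alpha}-\frac{2}{n+1-2\alpha}\geq\frac43 .
\end{equation}
\end{lemma}

\begin{proof}
Let $s_\lambda$ denote the Schur polynomials and $f^\lambda$ the number of standard
tableaux of shape $\lambda$. For a fixed matrix $M$, the expansion
$(\tr M)^k=\sum_{\lambda\vdash k}f^\lambda s_\lambda(M)$ and Schur orthogonality
give
\[
\E|\tr VM|^{2k}=\sum_{\lambda\vdash k,\;\ell(\lambda)\leq n}
(f^\lambda)^2\,\frac{s_\lambda(MM^*)}{s_\lambda(1^n)} .
\]
For $M=I+D_S$ we have $MM^*=4\diag(\cos^2(S/2),1,\dots,1)$. Schur polynomials have
non-negative coefficients, so
\[
\prod_{(i,j)\in\lambda}\Big(1-\frac1{n+j-i}\Big)
=\frac{s_\lambda(1^{n-1})}{s_\lambda(1^n)}
\leq\frac{s_\lambda(MM^*)}{4^ks_\lambda(1^n)}\leq1,
\]
where the equality is the hook-content formula. Since
$\sum_{\lambda\vdash k}(f^\lambda)^2=k!$, the moment in \eqref{eq:Tmoments} is at
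most $4^kk!$ for every $n$. For $n\geq k$ it is at least $4^kk!\,(1-k/(n-k+1))$.
This proves \eqref{eq:Tmoments}.

For $k=1$ the same formula gives $\E|T_{n,\alpha}|^2=4-\frac4n\E\sin^2(S/2)$. From
Cauchy's beta integral
\[
\int_0^{2\pi}\sin^{n-1}\frac S2\,\cos\big(\alpha(S-\pi)\big)\,dS
=\frac{2^{2-n}\pi\,\Gamma(n)}
{\Gamma(\frac{n+1}2+\alpha)\,\Gamma(\frac{n+1}2-\alpha)}
\]
we get $\E\sin^2(S/2)=n(n+1)/((n+1)^2-4\alpha^2)$, which yields the equality in
\eqref{eq:Tvar}. That expression increases with $n$ and decreases with $|\alpha|$,
and its value at $n=1$, $|\alpha|=\frac12$ is $\frac43$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sff}]
For a bounded rotation-invariant random variable $T$, let $\kappa_j(T)$ be the joint
cumulant of $j$ copies of $T$ and $j$ copies of $\overline T$. All other joint
cumulants of $T$ and $\overline T$ vanish. The cumulant $\kappa_j(T)$ is a universal
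polynomial in $\E|T|^2,\dots,\E|T|^{2j}$, and for $j\geq2$ it vanishes if $T$ is
Gaussian. Thus \eqref{eq:Tmoments} implies
\[
\kappa_j(T_{n,\alpha})=O_j(1/n)\qquad(j\geq2).
\]
By \eqref{eq:gunson}, the cumulants of the sum of the points of $\COE_n$ are half
those of $T_{n,0}$. Since $\PE_n(\alpha)=\PE_n(-\alpha)$, Theorem~\ref{thm:main}
gives
\begin{equation}\label{eq:cumulants}
\kappa_j(\tr U^p)=\frac12\sum_{C}\kappa_j(T_{n,\alpha}),
\end{equation}
where the sum runs over all $m$ classes $C=p(\alpha+K_n)$.

Each class has $n\geq\max(q,1)\geq N/(2m)$ elements. Hence $\sigma^2\geq2m/3$ by
\eqref{eq:Tvar}, and
\[
\kappa_j\big(\sigma^{-1}\tr U^p\big)=O_j\big(m^{2-j}/N\big)=O_j(1/N)
\qquad(j\geq2).
\]
As $\kappa_1(\sigma^{-1}\tr U^p)=1$, expressing the moments through the cumulants
proves the first assertion.

The exponential law is determined by its moments. Therefore
$|\tr U^p|^2/\sigma^2$ converges to it in distribution along every sequence
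$p=p_N$. The limiting distribution function is continuous and the sequence is
arbitrary, so the convergence is uniform in $x$ and in $p$.
\end{proof}

\begin{remark}
The largest element of the class $p(\alpha+K_n)$ is $k=p(n-1+2\alpha)/2$, so that
$2/(n+1+2\alpha)=p/(p+k)$. These maxima are the $m$ largest elements of $K_N$. Thus
\eqref{eq:Tvar} and \eqref{eq:cumulants} give
\[
\sigma^2=2m-\sum_{j=1}^m\frac{p}{p+(N+1)/2-j},
\]
in agreement with the known mean form factor of the COE \cite[Eq.~(19)]{HSW}. The
order $1/N$ in Theorem~\ref{thm:sff} cannot be improved: as $p\to\infty$, the points
in Corollary~\ref{cor:high} become independent and uniform, and
$\E|\tr U^p|^4/(2\sigma^4)$ tends to $1-1/(2N)$.
\end{remark}

\section{The Determinant as a Product of Independent Variables}\label{sec:det}

For a configuration $X$ put $\Lambda(X)=\prod_{z\in X}(1-z)$, so that
\[
\Lambda(\COE_N^p)=\det(I-U^p)=\prod_{\zeta^p=1}\det(I-\zeta U).
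\]
For $\nu>0$, let $\gamma_\nu$ be a rotation-invariant complex random variable with
$|\gamma_\nu|^2$ distributed as $\mathrm{Beta}(1,\nu)$. Let $\gamma_0$ be uniform on
the unit circle. The matrix models of Killip and Nenciu \cite{KN} imply, see
\cite{BNR}, that
\begin{equation}\label{eq:detCOE}
\Lambda(\COE_n)\eqd\prod_{j=0}^{n-1}(1-\gamma_{j/2})
\end{equation}
with independent factors. This representation extends to all powers.

\begin{corollary}\label{cor:det}
The determinant $\det(I-U^p)$ is distributed as a product of independent random
variables. Each block $\COE_n$ in \eqref{eq:main} contributes the factors
\eqref{eq:detCOE}, and each paired block contributes
\begin{equation}\label{eq:detPE}
\Lambda(\PE_n(\alpha))\eqd\eta\cdot\prod_{j=1}^{n-1}(1-\gamma_j)^2,\qquad
\eta=(1-\gamma_0)(1-\gamma_0e^{iS}).
\end{equation}
Here $S$ has the density \eqref{eq:S}, and $S,\gamma_0,\dots,\gamma_{n-1}$ are
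independent.
\end{corollary}

\begin{proof}
Only \eqref{eq:detPE} has to be shown. We apply the reduction of Haar unitary
matrices from \cite{Neretin,BHNY} to $V$ and $VD_S$ simultaneously. For $n\geq2$,
split off the last row and column of $V$ and put
\[
V=\begin{pmatrix}V_0&b\\c&d\end{pmatrix},\qquad V'=V_0+\frac{bc}{1-d},
\]
which is defined almost surely. For $x\in\mathbb C^{n-1}$ and $t=cx/(1-d)$, the
matrix $V$ maps $(x,t)$ to $(V'x,t)$. So $V'$ is unitary. Multiplying $V$ on the left
by $\diag(W,1)$, with $W\in U(n-1)$, changes $(V',d)$ into $(WV',d)$. Hence $V'$ is
Haar distributed and independent of $d$, and $d$ is distributed as $\gamma_{n-1}$.
Taking Schur complements gives
\[
\det(I-V)=(1-d)\det(I-V'),\qquad\det(I-VD_S)=(1-d)\det(I-V'D_S),
\]
where the last $D_S$ has order $n-1$. We repeat this step down to order one, keeping
$S$ fixed, and use Theorem~\ref{thm:model}.
\end{proof}

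\begin{corollary}
For every sequence $p=p_N$, the random variable $\log|\det(I-U^p)|$ has mean zero
and, when divided by its standard deviation, converges in distribution to the
standard normal law as $N\to\infty$.
\end{corollary}

\begin{proof}
Below, $c$ and $C$ are positive absolute constants. Put $L_\nu=\log|1-\gamma_\nu|$.
The Fourier series of the logarithm shows that
\[
\E L_\nu=0,\qquad\E L_\nu^2\geq\tfrac12\E|\gamma_\nu|^2=\frac1{2(\nu+1)}.
\]
The mean of $\log^4|1-te^{i\theta}|$ over $\theta$ is at most $Ct^4$ for
$0\leq t\leq1$, so $\E L_\nu^4\leq C/(\nu+1)^2$. The variable $\log|\eta|$ is the sum
of two copies of $L_0$, and so has mean zero and a bounded fourth moment. For $n=1$,
its first Fourier mode in $\gamma_0$ and \eqref{eq:Tvar} give
\[
\E\log^2|\eta|\geq\tfrac12\E|1+e^{iS}|^2\geq\tfrac23 .
\]

It follows that, in a block of order $n$, the variances of the independent summands
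add up to at least $c\log(n+1)$ and their fourth moments to at most $C$. There are
between $m/2$ and $m$ blocks, each with $n\geq N/(2m)$. The Lyapunov ratio of order
four is thus at most
\[
\frac{C}{m\,\log^2(1+N/(2m))}.
\]
Treating $m\leq\sqrt N$ and $\sqrt N<m\leq N$ separately, we see that this tends to
zero uniformly in $m$. Lyapunov's central limit theorem applies.
\end{proof}

\section{Powers of the Paired Ensembles and of the CSE}\label{sec:further}

Taking further powers of the blocks in Theorem~\ref{thm:main} leads to no new
ensembles. The paired ensembles obey a version of \eqref{eq:rains} with the same
block orders.

\begin{theorem}
For $0<|\alpha|<\frac12$, with independent ensembles on the right,
\[
\PE_N(\alpha)^p\eqd
\bigcup_{k\in K_r}\PE_{q+1}\Big(\frac{\alpha+k}{p}\Big)\;\cup
\bigcup_{k\in K_{p-r}}\PE_{q}\Big(\frac{\alpha+k}{p}\Big).
\]
\end{theorem}

\begin{proof}
In \eqref{eq:PEdet}, the function $s_\omega(x,y)e^{ia(x-y)}$ is the value at $y-x$
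of the $2\pi$-periodic extension of $t\mapsto e^{-iat}$ from $(0,2\pi)$. The $j$-th
Fourier coefficient of that extension is $(1-\omega)/(2\pi i(a+j))$. Hence
\begin{equation}\label{eq:PEfourier}
Z[\PE_N(\alpha)](w)\doteq
\det\Big(\sum_{j\in\mathbb Z}\frac{w_j\,w_{b-a-j}}{a+j}\Big)_{a,b\in\alpha+K_N}.
\end{equation}
If $w$ is replaced by $w(p\,\cdot)$, the entry vanishes unless $p$ divides $b-a$. In
that case it equals
\[
\frac1p\sum_{j\in\mathbb Z}\frac{w_j\,w_{(b-a)/p-j}}{a/p+j}.
\]
So the determinant factors over the classes \eqref{eq:classes}, shifted by $\alpha$.
The class with $n$ elements and midpoint $k$ contributes \eqref{eq:PEfourier} with
order $n$ and parameter $(\alpha+k)/p$. The modulus of this parameter lies strictly
between $0$ and $\frac12$, since $2k$ is an integer and $|k|\leq(p-1)/2$.
\end{proof}

For the CSE, the second integration formula of de Bruijn \cite{deBruijn} gives
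\begin{equation}\label{eq:CSE}
Z[\CSE_N](w)\doteq\Pf\big((l-k)\,w_{-k-l}\big)_{k,l\in K_{2N}}.
\end{equation}
This Pfaffian also factors when $w$ is replaced by $w(p\,\cdot)$. However, the
positivity supplied by Lemma~\ref{lem:PE} can fail.

\begin{theorem}\label{thm:CSE}
The configuration $\CSE_4^4$ is not distributed as the union of two independent
non-empty random configurations.
\end{theorem}

\begin{proof}
Modulo $4$, the set $K_8$ consists of the classes $\{\frac12,-\frac72\}$,
$\{\frac32,-\frac52\}$ and their negatives. By \eqref{eq:CSE},
\[
Z[\CSE_4^4](w)\doteq
\det\begin{pmatrix}-w_0&3w_{-1}\\3w_1&7w_0\end{pmatrix}\cdot
\det\begin{pmatrix}-3w_0&w_{-1}\\w_1&5w_0\end{pmatrix},
\]
and after normalization
\begin{equation}\label{eq:quadrics}
Z[\CSE_4^4](w)=\big(w_0^2+\tfrac97w_1w_{-1}\big)\big(w_0^2+\tfrac1{15}w_1w_{-1}\big).
\end{equation}

Suppose that $\CSE_4^4\eqd X\cup Y$ with $X$ and $Y$ independent and non-empty. The
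sizes of $X$ and $Y$ are independent and have a constant sum, so both are constant.
For every $L\geq1$, the functionals $Z[X]$ and $Z[Y]$ therefore restrict to
homogeneous polynomials of positive degree in $w_{-L},\dots,w_L$. They take the value
one at $w=1$, and their product is \eqref{eq:quadrics}.

Both quadratic forms in \eqref{eq:quadrics} have rank three and are thus irreducible
over $\mathbb C$. By unique factorization, one of the two configurations, the same
for all $L$, has two points and the functional $w_0^2+\frac97w_1w_{-1}$. This is the
functional of the signed density
\[
\frac1{4\pi^2}\Big(1+\frac97\cos(\theta_1-\theta_2)\Big),
\]
which takes negative values. Since the functional determines the measure, we have
reached a contradiction.
\end{proof}

\end{document}
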